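# Bounds on charging times and an exact co-ion trapping law for nanoporous supercapacitors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The charging time of a nanoporous supercapacitor is usually related to its storage properties by numerical fits or by linearizing the transport equations. Here we derive such relations for the nonlinear dynamic density functional model of a slit pore, for a voltage step of any size. For every convex free energy, the mean-square charging time lies between two explicit combinations of capacitance, conductivity, and initial and final ion densities. For a symmetric electrolyte at low voltage, the two bounds differ by a factor of two. For symmetric ions with a packing limit, we show that the relaxation time never exceeds a voltage-independent multiple of the diffusion time $L^2/D$. We also find the whole charging curve in the high-voltage limit. A front sweeps all co-ions toward the closed end, and the square-root growth stops at a fraction $1-\nu$ of the final charge, where $\nu$ is the initial filling of the pore. The remainder arrives by interdiffusion, with the final time constant $4L^2/\pi^2D$.

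---

Supercapacitors deliver high power and survive many cycles, but they store less energy than batteries [1]. Electrodes with pores of ionic size raise the capacitance [2], an effect that classical Density Functional Theory (c-DFT) describes well [3]. The same confinement can slow the charging. Electrode design therefore needs relations that predict charging times from equilibrium data at working voltages, which are tens of thermal units.

The classical description of pore charging is the linear Transmission Line Model (TLM) [4]. Salt adsorption and surface conduction modify it at larger voltages [5,6]. For pores holding a single ionic layer, mean-field calculations and molecular dynamics show overfilling and trapped co-ions, followed by a slow final stage [7–10]. Aslyamov, Sinkov and Akhatov [11] reduced dynamic c-DFT in a long slit to one-dimensional transport equations. They found a square-root regime and two exponential regimes numerically, and fitted formulas to the two time constants. Tomlin *et al.* [12] computed the linear impedance of the same model. Aslyamov and Janssen [13] linearized it about the final state and obtained the time constants from the eigenvalues of a matrix, with closed forms for point ions and thin double layers. Recent work on accelerated charging also uses linear response [14]. After a large step, however, most of the charge is transferred far from the final state, where linearization is not controlled.

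In this work we keep the model of Ref. [11] fully nonlinear. We obtain two-sided bounds on the charging time, a voltage-independent ceiling on the relaxation time, and the exact high-voltage charging curve, including the share of charge delayed by trapping. Several tools come from other fields:

- the Shannon entropy as a second Lyapunov functional [15,16];
- the relation between transport and dissipation [17];
- the regularization of entropies near zero density [18];
- mass coordinates and stiff-pressure limits [19,20].

To our knowledge, the resulting relations for pore charging are new.

We consider a slit of width $H$ and length $L\gg H$, open at $x=0$ and closed at the other end. Lengths along the pore are measured in $L$, times in $L^2/D$, diffusion coefficients in $D$, energies in $k_BT$, charges in $e$, and voltages in $k_BT/e$. Let $\rho_i$ be the cross-section averaged densities and $Z_i$ the valences. Let $f(\boldsymbol\rho)$ be the c-DFT free energy per volume, minimized over the transverse profiles at zero wall potential. The transport equations are [11,12]

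$$
\partial_t\rho_i=\partial_x\left(D_i\rho_i\,\partial_x\mu_i\right),\qquad \mu_i=\partial f/\partial\rho_i . \tag{1}
$$

The pore starts in the uniform uncharged state $\boldsymbol\rho_0$. A step $U>0$ of the wall potential imposes

$$
\mu_i(t,0)=\mu_i(\boldsymbol\rho_0)-Z_iU,\qquad \partial_x\mu_i(t,1)=0 . \tag{2}
$$

The densities at the mouth thus equal their final values $\boldsymbol\rho_\infty$. The local electrode charge is $q=-\sum_iZ_i\rho_i$, and $Q(t)=\int_0^1q\,dx$ has the equilibrium value $Q_\infty$.

We assume that the Hessian $\mathsf F_{ij}=\partial\mu_i/\partial\rho_j$ is positive definite on a convex set of admissible densities, which excludes phase transitions. We consider solutions that are smooth for $t>0$, stay in a compact part of this set over finite times, and attain the initial state in the mean. Their existence is taken as part of the model.

In these units the fits of Ref. [11] read

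$$
\tau_1=\frac{4}{\pi^2}\frac{Q_\infty}{\rho_\infty U},\qquad 
\tau_2=\frac{\rho_\infty}{\rho_{\rm w}}+0.6\,\frac{H/d-1}{U}. \tag{3}
$$

Here $\rho=\sum_i\rho_i$ is the total density, $\rho_{\rm w}$ is the final wall-contact density, and $d$ is the ion diameter. The first formula was fitted for $U\le4$ and the second for $10\le U\le20$.

A large step does not produce a single exponential, so we characterize the whole curve by the mean-square charging time

$$
\tau_c=\int_0^\infty\left(1-Q/Q_\infty\right)^2dt . \tag{4}
$$

Three equilibrium quantities control it. They are the differential capacitance, the conductivity, and the relative entropy of the initial and final states:

$$
C=\mathbf Z\cdot\mathsf F^{-1}\mathbf Z,\qquad 
\sigma=\sum_iZ_i^2D_i\rho_i,\qquad 
S_0=\sum_i\frac{k(\rho_{i,0},\rho_{i,\infty})}{D_i}, \tag{5}
$$

where $k(u,v)=u\ln(u/v)-u+v$. Let $\hat C$ and $\hat\sigma$ be upper bounds of $C$ and $\sigma$ on a convex set containing the states visited. Our first result, derived in Appendix A, is

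$$
\boxed{\;\frac{Q_\infty^2}{12\,\hat C\hat\sigma U^2}\;\le\;\tau_c\;\le\;\frac{\hat C S_0}{3\,Q_\infty^2}\;} \tag{6}
$$

It holds at every voltage, for any number of species, valences and diffusion coefficients. The lower bound follows from a limit on the square-root regime that is valid at all times:

$$
0\le Q(t)\le U\sqrt{2\hat C\hat\sigma t}. \tag{7}
$$

From now on we take a symmetric electrolyte, with co-ions $i=1$, counter-ions $i=2$, $Z_1=-Z_2=1$, $D_1=D_2=1$, and $f$ symmetric in its arguments. At low voltage the two sides of (6) are $1/12$ and $1/6$ of the $RC$ time $Q_\infty/\rho_\infty U$, and the exact coefficient is $0.1406$ (Appendix D). The bounds thus reproduce the scaling of $\tau_1$ in (3).

They also show when this scaling can fail. Since $\mu_1+\mu_2$ is the same in both equilibria,

$$
S_0=\rho_\infty-\rho_0+\tfrac12\rho_0w,\qquad w=\ln\frac{\rho_{1,0}\,\rho_{2,0}}{\rho_{1,\infty}\,\rho_{2,\infty}}, \tag{8}
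$$

where $w$ is the increase in the excess work of inserting a neutral ion pair. In a Donnan model without crowding, $w=0$ and $\rho_\infty^2=\rho_0^2+Q_\infty^2$. Then (6) gives $\tau_c\le\hat C/[3(\rho_0+\rho_\infty)]$ at any voltage. A much longer time requires a large $w$, as in a pore filled nearly to its packing limit.

To treat that case we introduce the co-ion fraction $c=\rho_1/\rho$, the lateral pressure $P=\sum_i\rho_i\mu_i-f$, and the exchange potential

$$
h=\mu_1-\mu_2=\ln\frac{c}{1-c}+V(\rho,c). \tag{9}
$$

The subscripts $\rho$ and $c$ on $P$, $h$ and $V$ denote partial derivatives. The admissible states are $0<\rho<\rho_{\max}$ and $0<c<1$, and we impose three conditions.

- (i) $\mathsf F\ge\theta\,\mathrm{diag}(1/\rho_i)$ for some $\theta>0$. A convex excess free energy gives $\theta=1$.
- (ii) $V$ is continuously differentiable up to the boundary of the admissible set. This expresses that swapping ions of equal size costs a finite excess work even at close packing.
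- (iii) $P>0$, and $P\to\infty$ as $\rho\to\rho_{\max}$.

The constant $b=\sup(\rho V_\rho)^2/P_\rho$ is then finite. An example is the monolayer model of Refs. [7,8],

$$
f=\sum_i\rho_i(\ln\rho_i-1)+g(\rho)+\tfrac12Gq^2, \tag{10}
$$

where $g$ is the convex lattice-gas or hard-disk term and $G$ is the screened electrostatic coupling. It has $\theta=1$, $V=2G\rho(2c-1)$ and $b\le4G\rho_{\max}$. For this model one may always use $\hat C=1/G$ and $\hat\sigma=\rho_{\max}$ in (6).

Our second result, derived in Appendix B, is that under (i)–(iii), for every $U$ and $t$,

$$
\begin{gathered}
|Q_\infty-Q(t)|\le\rho_{\max}\sqrt{10(1+\Lambda)}\;e^{-t/\tau_{\max}},\\
\tau_{\max}=\frac{4}{\pi^2}\,\frac{2+\Lambda}{\theta},\qquad 
\Lambda=\ln\left[\Big(3+\frac b\theta\Big)\frac{\rho_{\max}}{\rho_\infty}\right].
\end{gathered} \tag{11}
$$

The voltage enters only through $\rho_\infty$, which is bounded away from zero. The coupling enters only through a logarithm. For example, a nearly full monolayer pore with $G\rho_{\max}=25$ has $\tau_{\max}<3$. Relaxation times orders of magnitude longer than $L^2/D$ therefore cannot come from packing and electrostatics in model (10). They need further physics, such as a falling mobility or a loss of thermodynamic stability.

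Our third result, derived in Appendix C, is the charging curve for $U\to\infty$ under (i)–(iii). Let $\nu=\rho_0/\rho_{\max}$ be the initial filling. At fixed $Ut$,

$$
\boxed{\;\frac{Q}{Q_\infty}\to\min\left\{\sqrt{2(1-\nu)Ut},\;1-\nu\right\}\;} \tag{12}
$$

and the fraction of co-ions that have left the pore tends to zero. At fixed $t>0$,

$$
\boxed{\;\frac{Q}{Q_\infty}\to1-2\int_0^1c_*\,dx,\qquad 
\partial_tc_*=\partial_x\left[a(c_*)\,\partial_xc_*\right]\;} \tag{13}
$$

with $a(c)=1+c(1-c)V_c(\rho_{\max},c)$. The boundary conditions are $c_*(t,0)=0$ and $\partial_xc_*(t,1)=0$. Initially $c_*=0$ for $x<1-\nu$ and $c_*=1/2$ for $x>1-\nu$.

The mechanism is as follows. The pressure at the mouth grows as $\rho_{\max}U$ and pushes both species inward, while the excess potential $V$ that separates them stays bounded. A close-packed zone advances as in capillary imbibition [21] and fills the pore in a time $(1-\nu)/2U$. The original electrolyte is then compressed against the closed end, behind a plug of counter-ions. Its co-ions must diffuse through the plug, and a higher voltage does not help them.

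The mean charging time $\bar\tau=\int_0^\infty(1-Q/Q_\infty)\,dt$ therefore has a positive limit, whereas $\tau_1$ in (3) vanishes as $1/U$. For model (10),

$$
\frac{\nu(3-\nu^2)}{6+4G\rho_{\max}}\le\lim_{U\to\infty}\bar\tau\le\frac{\nu(3-\nu^2)}{6}. \tag{14}
$$

For $G=0$ the two sides coincide, and (13) becomes

$$
1-\frac{Q}{Q_\infty}\to\sum_{n\ge0}\frac{2(-1)^n\sin(\beta_n\nu)}{\beta_n^2}\,e^{-\beta_n^2t},\qquad \beta_n=\pi\left(n+\tfrac12\right). \tag{15}
$$

The amplitude of the last exponential is $(8/\pi^2)\sin(\pi\nu/2)$. Using the linearized equations from $t=0$, as in Ref. [13], gives $(8/\pi^2)\nu$ instead, because it misses the compression of the co-ions.

For every $f$ satisfying (i)–(iii), the limit (13) decays with the final time constant $4/\pi^2$. This confirms the picture of late charging by co-ion self-diffusion proposed in Ref. [8]. The same value is approached at finite voltage. If $\theta=1$, the slowest relaxation time about the final state obeys (Appendix D)

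$$
\frac{4/\pi^2}{1+c_\infty(1-c_\infty)V_c(\rho_\infty,c_\infty)}\le\tau_2\le\frac4{\pi^2}, \tag{16}
$$

where $c_\infty$ is of order $e^{-2U}$. Once the co-ions are depleted, $\tau_2$ depends on neither the width nor the contact density. For such free energies the second fit in (3), which was made near 95% charge, can describe only a local slope of the curve.

The derivation of the high-voltage limit applies equally to a uniform precharged initial state. The delayed fraction of the final charge is then $2\rho_{1,0}/\rho_{\max}$. Removing co-ions before the pore fills thus removes the plateau, in line with the reported benefits of ionophobic pores [8] and voltage ramps [9,10].

In conclusion, we have bounded the nonlinear charging time of a slit pore from both sides by its storage properties. We have also shown that the relaxation time has a voltage-independent ceiling, and obtained the exact law of co-ion trapping at high voltage. All results concern the averaged model with constant diffusion coefficients. The bounds (6) require only convexity. Conditions (i)–(iii) hold for the monolayer model, but we have not verified them for the particular functional of Ref. [11]. The limit (12)–(15) describes voltages well above saturation, and we have not determined its rate of convergence. At intermediate voltages, (6) and (11) apply.

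## Appendix A: Derivation of the bounds on the charging time

In the appendices a prime denotes $\partial_x$, and integrals over $x$ without limits run from 0 to 1. The Cauchy–Schwarz inequality gives, for any vector $\mathbf v$,

$$
(\mathbf Z\cdot\mathbf v)^2\le C\;\mathbf v\cdot\mathsf F\mathbf v . \tag{A1}
$$

*Upper bound.* Let $S(t)=\sum_iD_i^{-1}\int k(\rho_i,\rho_{i,\infty})\,dx$, so that $S(0)=S_0$. We multiply (1) by $D_i^{-1}\ln(\rho_i/\rho_{i,\infty})$ and integrate by parts. The logarithm vanishes at the mouth and the flux vanishes at the closed end, so

$$
\frac{dS}{dt}=-\int I\,dx,\qquad I=\sum_i\rho_i'\mu_i'=\boldsymbol\rho'\cdot\mathsf F\boldsymbol\rho' . \tag{A2}
$$

Since $q(t,0)=Q_\infty$, we have $Q_\infty-Q=-\int(1-x)\,q'dx$. By (A1),

$$
(Q_\infty-Q)^2\le\frac13\int q'^2dx\le-\frac{\hat C}{3}\frac{dS}{dt}.
$$

Integrating in time and using $S\ge0$ gives the upper bound in (6).

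*Lower bound.* Define the stored free energy and the dissipation,

$$
E=\int\left[f(\boldsymbol\rho)-f(\boldsymbol\rho_0)-\boldsymbol\mu(\boldsymbol\rho_0)\cdot(\boldsymbol\rho-\boldsymbol\rho_0)\right]dx,\qquad 
W=\int_0^t\!dt\int\sum_iD_i\rho_i\mu_i'^2\,dx .
$$

Differentiating $E$ and using (1) and (2) gives the energy balance $E+W=UQ$. Taylor's formula and (A1) give $E\ge\int q^2dx/2\hat C$.

Let $m(t,x)=\int_x^1q\,dx$. Then $m(0,x)=0$, $m(t,0)=Q$, and $\partial_tm=\sum_iZ_iD_i\rho_i\mu_i'$. Hence $(\partial_tm)^2\le\hat\sigma\sum_iD_i\rho_i\mu_i'^2$, which implies $\int m^2dx\le\hat\sigma tW$. Combining these relations,

$$
UQ\ge\int\left(\frac{m^2}{\hat\sigma t}+\frac{m'^2}{2\hat C}\right)dx
\ge\frac{2\int|mm'|\,dx}{\sqrt{2\hat C\hat\sigma t}}
\ge\frac{Q^2}{\sqrt{2\hat C\hat\sigma t}} .
$$

This is (7). With $t_0=Q_\infty^2/(2\hat C\hat\sigma U^2)$ it yields

$$
\tau_c\ge\int_0^{t_0}\left(1-\sqrt{t/t_0}\right)^2dt=\frac{t_0}6,
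$$

which is the lower bound in (6).

## Appendix B: Voltage-independent relaxation

The relations $P=\rho^2\partial_\rho(f/\rho)$ and $h=\partial_c(f/\rho)$ imply $P_c=\rho^2V_\rho$. The Gibbs–Duhem relation $P'=\sum_i\rho_i\mu_i'$ turns (1) into

$$
\partial_t\rho=P'',\qquad \partial_t\rho_1=(cP'+j)',\qquad j=\rho\,c(1-c)\,h' . \tag{B1}
$$

In these variables condition (i) reads

$$
I=\frac{\rho'P'}{\rho}+\rho\,c'h'\ge\theta\left[\frac{\rho'^2}{\rho}+\frac{\rho\,c'^2}{c(1-c)}\right]. \tag{B2}
$$

Setting $c'=0$ gives $P_\rho\ge\theta$. Setting $\rho'=0$ gives $c(1-c)h_c\ge\theta$.

The entropy $S_0$ grows with $U$, because $\rho_{1,\infty}$ is exponentially small. We avoid this growth by using the mixed densities

$$
r_1=\rho_1+\varepsilon\rho_2,\qquad r_2=(1-\varepsilon)\rho_2,\qquad \varepsilon=\frac{\theta}{3\theta+b}.
$$

This choice ensures $\varepsilon\le1/3$ and $\varepsilon b\le\theta(1-\varepsilon)$. With $\tilde c=c+\varepsilon(1-c)$ we have $r_1=\rho\tilde c$, and

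$$
\partial_tr_1=\left[\tilde cP'+(1-\varepsilon)j\right]',\qquad 
\partial_tr_2=\left[(1-\tilde c)P'-(1-\varepsilon)j\right]' .
$$

Let $\tilde S=\sum_i\int k(r_i,r_{i,\infty})\,dx$. Integration by parts gives $d\tilde S/dt=-\int\tilde I\,dx$, where

$$
\tilde I=\frac{\rho'P'}{\rho}+\lambda\rho\,c'h'
=\lambda I+(1-\lambda)\left(\frac{P_\rho\rho'^2}{\rho}+\rho V_\rho\,\rho'c'\right),
$$

and $\lambda=(1-\varepsilon)c/\tilde c=1-\varepsilon/\tilde c$ lies in $[0,1]$. The definition of $b$ implies

$$
|\rho V_\rho\,\rho'c'|\le\frac{P_\rho\rho'^2}{2\rho}+\frac b2\,\rho\,c'^2 .
$$

Using (B2) and $P_\rho\ge\theta$, we find

$$
\tilde I\ge\frac\theta2\frac{\rho'^2}{\rho}+\left[\theta(1-\varepsilon)-\frac{\varepsilon b}2\right]\frac{\rho\,c'^2}{\tilde c\,(1-c)}
\ge\frac\theta2\sum_i\frac{r_i'^2}{r_i}. \tag{B3}
$$

The last step uses the identity $\sum_ir_i'^2/r_i=\rho'^2/\rho+(1-\varepsilon)\rho c'^2/[\tilde c(1-c)]$.

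Since $Q_\infty\ge0$, we have $\rho_{2,\infty}\ge\rho_\infty/2$, and both $r_{i,\infty}$ are at least $\varepsilon\rho_\infty$. Therefore $r_i/r_{i,\infty}\le e^\Lambda$, with $\Lambda$ as in (11).

The function $z\mapsto k(z^2,1)$ vanishes together with its derivative at $z=1$. Its second derivative is $4+4\ln z$, which is at most $4+2\Lambda$ for $z^2\le e^\Lambda$. Thus

$$
k(r_i,r_{i,\infty})\le(2+\Lambda)\left(\sqrt{r_i}-\sqrt{r_{i,\infty}}\right)^2 .
$$

The Poincaré inequality for functions vanishing at $x=0$ gives

$$
\int\frac{r_i'^2}{r_i}\,dx\ge\pi^2\int\left(\sqrt{r_i}-\sqrt{r_{i,\infty}}\right)^2dx .
$$

Together with (B3), these inequalities give $d\tilde S/dt\le-2\tilde S/\tau_{\max}$. The initial value satisfies $\tilde S(0)\le\rho_{\max}(1+\Lambda)$.

Finally, $q=r_2(1+\varepsilon)/(1-\varepsilon)-r_1$, and the coefficient of $r_2$ is at most 2. Also $k(r_i,r_{i,\infty})\ge(r_i-r_{i,\infty})^2/2\rho_{\max}$. Hence $(Q_\infty-Q)^2\le10\rho_{\max}\tilde S$, which proves (11).

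The final density $\rho_\infty(U)$ is positive and continuous, and it tends to $\rho_{\max}$ (Appendix C). So $\Lambda$ is bounded uniformly in $U$. Integrating (B3) then gives an estimate needed below:

$$
\int_0^\infty\!dt\int\left(\rho'^2+\rho_1'^2\right)dx\le\text{const, independently of }U. \tag{B4}
$$

## Appendix C: High-voltage limit

We fix a finite time interval $[0,t_f]$. The symbols $O(1)$ and $o(1)$ refer to $U\to\infty$ and are uniform on this interval. Put $p(\rho)=P(\rho,1/2)$. This function increases and diverges at $\rho_{\max}$. Since $P_c=\rho^2V_\rho$,

$$
|P(\rho,c)-p(\rho)|\le K=\rho_{\max}^2\max|V_\rho| .
$$

*Final state.* Condition (2) gives $h_\infty=-2U$, so $c_\infty=e^{-2U+O(1)}$. We also have $dP_\infty/dU=Q_\infty$ and $dQ_\infty/dU=C>0$, so $P_\infty\to\infty$. It follows that $\rho_\infty$, $Q_\infty$ and $P_\infty/U$ all tend to $\rho_{\max}$.

*Total density.* We compare the solution with a sharp front at

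$$
X(t)=\min\left\{\sqrt{t/t_1},\,1\right\},\qquad t_1=\frac{\rho_\infty-\rho_0}{2P_\infty}.
$$

Let $\rho^{\rm f}=\rho_\infty$ for $x<X$ and $\rho^{\rm f}=\rho_0$ for $x>X$. Let $P^{\rm f}=P_\infty\max\{1-x/X,0\}$ for $t<t_1$, and $P^{\rm f}=P_\infty$ afterwards.

The cumulative densities $M=\int_x^1\rho\,dx$ and $M^{\rm f}=\int_x^1\rho^{\rm f}dx$ satisfy $\partial_tM=-P'$ and $\partial_tM^{\rm f}=-(P^{\rm f})'$. They coincide at $t=0$ and at $x=1$, and the two pressures coincide at $x=0$. Hence

$$
\frac12\frac{d}{dt}\int(M-M^{\rm f})^2dx=\int R\,dx,\qquad R=-(\rho-\rho^{\rm f})(P-P^{\rm f}).
$$

For $t<t_1$ there are three cases.

1. If $x>X$, then $R=(\rho_0-\rho)P\le\rho_0\,[p(\rho_0)+K]$.
2. If $x<X$ and $\rho\ge\rho_\infty$, then $P\ge P_\infty-2K\ge P^{\rm f}-2K$, so $R\le2K\rho_{\max}$.
3. If $x<X$ and $\rho<\rho_\infty$, then $R\le(\rho_\infty-\rho)P$. Take any $\delta>0$. For $\rho\le\rho_{\max}-\delta$ this is bounded independently of $U$, and otherwise it is at most $\delta(P_\infty+2K)$.

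Thus $R\le o(P_\infty)$ during an interval of length $O(1/P_\infty)$. For $t>t_1$,

$$
R\le|\rho-\rho_\infty|\,\big(2K-|p(\rho)-p(\rho_\infty)|\big).
$$

The right side is positive only if $p(\rho)>p(\rho_\infty)-2K$. This forces $\rho=\rho_{\max}-o(1)$, so $R\le o(1)$.

It follows that $\int(M-M^{\rm f})^2dx=o(1)$. The difference $M-M^{\rm f}$ vanishes at $x=1$ and has slope at most $\rho_{\max}$, so it tends to zero uniformly. In particular, the total number of ions is

$$
N(t)=M(t,0)=\rho_0+(\rho_\infty-\rho_0)X(t)+o(1). \tag{C1}
$$

*Trapping of co-ions.* Let $N_1=\int\rho_1dx$. The densities are bounded, so $S=N_1\ln(1/\rho_{1,\infty})+O(1)$. Since $S$ decreases by (A2),

$$
N_1(t)\le\rho_0/2+o(1). \tag{C2}
$$

For a smooth function $\zeta(y)$, define $A_\zeta=\int\zeta(M)\rho_1dx$. As long as $\zeta(N(t))=0$, the pressure terms from (B1) cancel in its derivative, leaving

$$
\frac{dA_\zeta}{dt}=\int\frac{d\zeta}{dy}(M)\,\rho\,j\,dx . \tag{C3}
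$$

Explicitly,

$$
j=\left[1+c(1-c)V_c\right](\rho_1'-c\rho')+\rho\,c(1-c)V_\rho\,\rho' . \tag{C4}
$$

By (ii) and (B4), $j$ is bounded in $L^2(dx\,dt)$ independently of $U$. Hence $A_\zeta$ is Hölder continuous in time with exponent $1/2$, uniformly in $U$.

If $\zeta$ has compact support in $[0,\rho_0)$, then (C1) shows that (C3) holds from $t=0$ for large $U$. Thus

$$
\left|A_\zeta(t)-\frac12\int_0^{\rho_0}\zeta\,dy\right|\le\text{const}(\zeta)\,\sqrt t . \tag{C5}
$$

For $0\le\zeta\le1$ we have $N_1\ge A_\zeta$. Letting $\zeta$ increase to 1 and using (C2), we find $N_1\to\rho_0/2$ at fixed $Ut$. Since $Q=N-2N_1$, Eq. (C1) now gives (12).

*Slow stage.* For $t\ge t_1$, we have $M\to\rho_{\max}(1-x)$ uniformly and $\int(\rho_{\max}-\rho)\,dx\to0$. Equation (C3) then holds for every $\zeta$ with compact support in $[0,\rho_{\max})$. Moreover,

$$
A_\zeta=\int\xi\rho_1\,dx+o(1),\qquad \xi(x)=\zeta\big(\rho_{\max}(1-x)\big).
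$$

We apply the Arzelà–Ascoli theorem to a countable dense family of such $\zeta$. Along a subsequence of voltages, $\rho_1(t,\cdot)$ then converges weakly for each $t>0$ to a limit, which we call $\rho_{\max}c_*$.

The convergence is strong in $L^2(dx\,dt)$. Indeed, each cosine mode in $x$ converges by dominated convergence, and (B4) makes the sum over high modes uniformly small. Along a further subsequence, $\rho\to\rho_{\max}$ and $c\to c_*$ almost everywhere. By (B4), $\rho'\to0$ and $\rho_1'\to\rho_{\max}c_*'$ weakly in $L^2$.

The coefficients in (C4) are bounded and continuous, so $j\to\rho_{\max}a(c_*)c_*'$ weakly. The limit of (C3) is

$$
\frac{d}{dt}\int\xi c_*\,dx=-\int\xi'\,a(c_*)\,c_*'\,dx
$$

for all smooth $\xi$ vanishing near $x=0$. This is the weak form of (13) with zero flux at $x=1$. Passing to the limit in $\rho_1=\rho_{1,\infty}+\int_0^x\rho_1'dx$ gives $c_*(t,0)=0$.

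As $t\to0$, Eq. (C5) shows that $c_*\to1/2$ weakly on $x>1-\nu$. This accounts for all the co-ions allowed by (C2). Since $c_*\ge0$, it follows that $c_*\to0$ on $x<1-\nu$.

The limit is unique. Let $\Phi(c)=\int_0^ca\,dc$, which increases because $a\ge\theta$. Two solutions $c_*$ and $c_{**}$ satisfy

$$
\frac{d}{dt}\int\left[\int_x^1(c_*-c_{**})\,dx\right]^2dx=-2\int(c_*-c_{**})\left[\Phi(c_*)-\Phi(c_{**})\right]dx\le0 .
$$

The whole family therefore converges, and $Q=N-2N_1$ gives (13). The maximum principle gives $0\le c_*\le1/2$.

*Charging times.* The uniform bound (11) allows us to exchange the limit $U\to\infty$ with the time integrals, so $\bar\tau\to2\int_0^\infty dt\int c_*dx$. Testing (13) with $\xi=x-x^2/2$ gives

$$
\int_0^\infty\!dt\int\Phi(c_*)\,dx=\frac12\int_{1-\nu}^1\xi\,dx=\frac{\nu(3-\nu^2)}{12}.
$$

In model (10), $a=1+4G\rho_{\max}c(1-c)$. Hence $1\le\Phi(c)/c\le1+2G\rho_{\max}/3$ for $0<c\le1/2$, which proves (14). For $G=0$, expanding $c_*$ in the functions $\sin\beta_nx$ gives (15).

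For general $a$, the Poincaré inequality and the test function $\sin\beta_0x$ give

$$
\frac{d}{dt}\int c_*^2\,dx\le-2\beta_0^2\,\min_xa(c_*)\int c_*^2\,dx,
$$

$$
\frac{d}{dt}\int c_*\sin\beta_0x\,dx=-\beta_0^2\int\Phi(c_*)\sin\beta_0x\,dx .
$$

The first relation implies decay in $L^2$. The standard $L^2$-to-$L^\infty$ estimate for scalar uniformly parabolic equations then implies uniform decay. Since $a(0)=1$, the two relations bound $\int c_*dx$ above and below by $e^{-\beta_0^2t+o(t)}$ as $t\to\infty$. The final time constant is thus $1/\beta_0^2=4/\pi^2$.

## Appendix D: Connection with the Transmission Line Model and the linearized theory

For a symmetric electrolyte in linear response, the charge decouples from the total density. It obeys the TLM equation with $\tau_{RC}=C/\sigma=Q_\infty/\rho_\infty U$, so

$$
1-\frac Q{Q_\infty}=\sum_{n\ge0}\frac2{\beta_n^2}\,e^{-\beta_n^2t/\tau_{RC}} .
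$$

Squaring, integrating, and using $\sum_n2/(\beta_n^2+z^2)=\tanh z/z$, we obtain

$$
\frac{\tau_c}{\tau_{RC}}=\frac13-2\sum_{n\ge0}\frac{\tanh\beta_n}{\beta_n^5}\approx0.1406 .
$$

In this limit $S_0=Q_\infty^2/2\sigma$, and (6) becomes $1/12\le\tau_c/\tau_{RC}\le1/6$.

Linearizing (1) about an arbitrary final state gives the diffusion matrix $\mathrm{diag}(\rho_{i,\infty})\,\mathsf F$ of Refs. [12,13]. The slowest relaxation time is $4/\pi^2\gamma$, where

$$
\gamma=\min_{\mathbf v\ne0}\frac{\mathbf v\cdot\mathsf F\mathbf v}{\sum_iv_i^2/\rho_{i,\infty}}
$$

is its smallest eigenvalue. Condition (i) gives $\gamma\ge\theta$. The trial vector $(1,-1)$ gives $\gamma\le1+c_\infty(1-c_\infty)V_c$. For $\theta=1$ these inequalities are (16).

For model (10) with $G=0$, the slow eigenvalue is 1. Its right eigenvector is $(1,-1)$ and its left eigenvector is $(1-c_\infty,-c_\infty)$. Projecting $\boldsymbol\rho_0-\boldsymbol\rho_\infty$ on this mode assigns to it a fraction $\rho_0/\rho_\infty\to\nu$ of the charge, spread uniformly along the pore. The linearized amplitude is therefore $(8/\pi^2)\nu$, which is smaller than the exact amplitude in (15) by a factor that reaches $\pi/2$ at small filling.
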